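\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\setcitestyle{authoryear,open={[},close={]}}
\usepackage[hidelinks]{hyperref}
\floatname{algorithm}{Mechanism}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sm}{\setminus}

\title{Truthful Fair Cake Cutting Without Free Disposal\\ for More Than Two Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic truthful mechanisms that must allocate an entire cake to agents with piecewise-uniform valuations.
A truthful and envy-free mechanism is known for any number of agents if undesired cake may be discarded, but only for two agents if it may not.
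We first settle the case of three agents by giving a truthful, envy-free and Pareto optimal mechanism that discards nothing.
We then give, for any number $n$ of agents, a truthful and Pareto optimal mechanism that discards nothing and guarantees each agent $1/(3n)$ of her value for the cake.
Hence giving up free disposal costs at most a factor of three in the proportional share.
Whether exact envy-freeness is attainable for $n\ge4$ remains open.
\end{abstract}

\section{Introduction}

Cake cutting asks how a heterogeneous divisible resource should be shared by agents with different preferences; see \citet{BT96} and \citet{RW98}.
Its two standard fairness criteria are \emph{envy-freeness}, under which nobody prefers another agent's piece to her own, and \emph{proportionality}, under which each of the $n$ agents obtains $1/n$ of her value for the whole cake.

When preferences are private, one also wants the mechanism to be \emph{truthful}.
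Randomization makes this possible in expectation~\citep{MT10,CLPP13}.
Deterministically, truthfulness and proportionality are incompatible for two agents with piecewise-constant valuations~\citep{BST23}.
The main positive result concerns \emph{piecewise-uniform} valuations, where an agent cares only about the length she receives from a set of desired intervals.
For these, \citet{CLPP13} gave a truthful, envy-free and Pareto optimal mechanism, which selects a leximin allocation; see also \citet{MN12} and \citet{AY14}.
Similar rules are truthful for binary valuations in matching~\citep{BM04}, with indivisible goods~\citep{HPPS20,BEF21}, and with indivisible goods and money~\citep{LLLT23}.

These mechanisms for cake and goods rely on \emph{free disposal}: whatever nobody reports as desirable is thrown away.
Otherwise an agent may conceal something that only she wants, collect it as a leftover, and be compensated for it as well.
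Resources such as disputed land, however, cannot be thrown away.
\citet{CLPP13} already pointed out the difficulty of removing the assumption.
\citet{BHS20} removed it for \emph{two} agents, and showed that no way of handing out the leftovers keeps the mechanism of Chen et al.\ truthful.
They also showed that a truthful mechanism without disposal cannot be anonymous, and that it must use the positions of the desired intervals if both agents are to receive positive value.
For more agents they handled desired sets of the form $[0,x_i]$, and left the general case open.
\citet{Francis22} later obtained truthfulness and proportionality for any number of agents in \emph{chore} division.
For cake, we know of no truthful mechanism without disposal that guarantees three agents any positive fraction of their values.
Are truthfulness and fairness still compatible beyond two agents?

\subsection{Our Results}

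In Section~\ref{sec:three}, we answer this question completely for three agents: there is a truthful, envy-free and Pareto optimal mechanism that allocates the entire cake (Theorem~\ref{thm:three}).

In Section~\ref{sec:many}, we allow any number of agents.
We give a truthful and Pareto optimal mechanism that allocates the entire cake and guarantees everyone a third of her proportional share (Theorem~\ref{thm:many}).
The best share that can be guaranteed truthfully without disposal is therefore $\Theta(1/n)$.
We do not obtain exact proportionality or envy-freeness for $n\ge4$.

Our use of water levels resembles that of \citet{LLLT23}, who combine a leximin allocation with \emph{water-filling} and prove truthfulness by bounding how far a misreport can move the water level.
They assume free disposal.
We couple water levels with the two-ended knife of \citet{BHS20}, which decides who receives the leftovers.
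With three agents, a common level rises until some set of agents runs out of desired cake.
With $n$ agents, the level rises from round to round, and serves as a potential that accounts for the cake a misreport can release (Proposition~\ref{prop:account}).

\section{Preliminaries}
\label{sec:prelim}

The agents are $[n]=\{1,\dots,n\}$ and the cake is $[0,1]$.
A \emph{piece} is a finite union of intervals, and pieces differing in finitely many points are identified.
We write $|S|$ for the length of a piece $S$, and
\[
S[a,b]=S\cap[a,b],
\]
which is empty if $a\ge b$.
Agent $i$ \emph{desires} a piece $W_i$ and has the valuation $v_i(S)=|S\cap W_i|$.
Let $U=W_1\cup\dots\cup W_n$.

An \emph{allocation} $(A_1,\dots,A_n)$ is a partition of the \emph{entire} cake into pieces.
It is \emph{envy-free} if $v_i(A_i)\ge v_i(A_j)$ for all $i,j$, and \emph{$\alpha$-proportional} if $v_i(A_i)\ge\alpha|W_i|/n$ for all $i$.
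It is \emph{Pareto optimal} if no allocation is better for some agent and worse for none.
This holds whenever every part of $U$ goes to an agent who desires it.

A \emph{mechanism} deterministically maps reports $(W_1,\dots,W_n)$ to an allocation.
It has one of the properties above if its output always has that property with respect to the reports.
It is \emph{truthful} if, whatever the others report, no agent can increase her true value by reporting a piece other than the one she desires.

\begin{example}
Suppose two agents both report $[0,\frac12]$.
The leximin rule gives each a length $\frac14$ of this interval.
One of them also receives a nonempty piece $J\subseteq[\frac12,1]$.
If she actually desires $[0,\frac12]\cup J$, this report earns her $\frac14+|J|$, whereas the truth earns her only $\frac14+\frac12|J|$.
\end{example}

\subsection{Water-Filling Divisions}

Section~\ref{sec:many} uses the following variant of a leximin allocation.
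There is a set of \emph{ordinary} agents, where agent $i$ can \emph{access} a piece $R_i$, and a \emph{leader}, who can access a piece $K$.
For a set $T$ of ordinary agents, let $R_T=\bigcup_{i\in T}R_i$.

\begin{definition}
Give every accessible part of the cake to an agent who can access it, and let $Y_i$ be the piece of ordinary agent $i$.
Her \emph{level} is $\pi_i=|Y_i|$.
The leader's level is a given number $t\ge0$, regardless of her piece.
We call this a \emph{water-filling division at level $t$} if no agent can access any part of the piece of an agent with a strictly higher level.
\end{definition}

Thus the leader yields to agents below the water level $t$ and has priority over those above it.
Such a division exists.
Indeed, cut the cake into finitely many intervals on which access is constant, and divide them so as to minimize $t|Y_0|+\frac12\sum_i|Y_i|^2$, where $Y_0$ is the leader's piece.
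Any violation of the definition would allow an improving transfer.

A set $G$ of ordinary agents is \emph{supplied at $t$} if its members can be given disjoint accessible pieces, each of length at least $t$, that neither the leader nor any other agent outside $G$ can access.
This property persists when $K$ shrinks or $t$ decreases.
The next proposition is a standard Hall-type calculation.

\begin{proposition}\label{prop:wf}
Let $\gamma(K,t)=\min_T\bigl(|K\cup R_T|-t|T|\bigr)$, where $T$ ranges over sets of ordinary agents.
\begin{enumerate}
\item In every water-filling division at level $t$, the leader's piece has length $\lambda(K,t):=\gamma(K,t)-\gamma(\emptyset,t)$. In particular, $\lambda$ is nondecreasing in $K$.
\item Let $G$ be a set of ordinary agents. Let $Z\subseteq K$ and $Z_i\subseteq R_i$, $i\in G$, be disjoint pieces with $|Z_i|\ge t$. If no ordinary agent outside $G$ can access any part of these pieces, then $\lambda(K,t)\ge|Z|$. In particular, $\lambda$ is nonincreasing in $t$.
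\item If $G$ is supplied at $t$, then replacing $T$ by $T\sm G$ does not increase $|K\cup R_T|-t|T|$, and deleting the agents in $G$ does not change $\lambda(K,t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $e=\sum_i\max\{0,t-\pi_i\}$.
For every $T$,
\[
|K\cup R_T|-t|T|\ \ge\ |Y_0|+\sum_{i\in T}(\pi_i-t)\ \ge\ |Y_0|-e,
\]
with equality for $T=\{i:\pi_i\le t\}$.
Likewise $|R_T|-t|T|\ge-e$, with equality for $T=\{i:\pi_i<t\}$.
This gives Point~1.

Point~2 follows from $|K\cup R_T|\ge|Z|+t|T\cap G|+|R_{T\sm G}|$.
For monotonicity in $t$, apply it at a lower level with $Z=Y_0$, $G=\{i:\pi_i\ge t\}$ and $Z_i=Y_i$.

Point~3 follows from $|K\cup R_T|\ge|K\cup R_{T\sm G}|+t|T\cap G|$, which also holds with $\emptyset$ in place of $K$.
\end{proof}

\section{Envy-Freeness for Three Agents}
\label{sec:three}

In this section $n=3$. For $\xi\in[0,1]$, define
\begin{align*}
R_2(\xi)&=W_2\sm W_1[0,\xi], & a(\xi)&=|(W_2\sm W_1)[0,\xi]|,\\
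R_3(\xi)&=W_3[\xi,1], & d(\xi)&=|(W_2\sm W_3)[\xi,1]|.
\end{align*}
In Mechanism~\ref{mech:three}, agent~1 collects desired cake from the left for as long as the other two can match her amount, with agent~3 confined to the right of the knife.
Thus the knife stops at the smallest $\xi$ with
\begin{equation}\label{eq:stop}
|W_1[0,\xi]|\ \ge\ \min\bigl\{|R_2(\xi)|,\ |R_3(\xi)|,\ \tfrac12|R_2(\xi)\cup R_3(\xi)|\bigr\}.
\end{equation}
What happens next depends on which term attains the minimum.

\begin{algorithm}[t]
\caption{A truthful envy-free mechanism for three agents}
\label{mech:three}
\begin{algorithmic}[1]
\STATE let $c$ be the smallest $\xi$ satisfying \eqref{eq:stop}; let $t=|W_1[0,c]|$, $R_2=R_2(c)$, $R_3=R_3(c)$
\STATE give $W_1[0,c]$ to agent 1
\STATE \textbf{branch (a): if} $|R_2\cup R_3|=2t$ \textbf{then}
\STATE \quad split $R_2\cup R_3$ so that each $i\in\{2,3\}$ gets a length $t$ of $R_i$; set $x=y=z=c$
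\STATE \textbf{branch (b): else if} $|R_2|=t$ \textbf{then}
\STATE \quad let $x\ge c$ be smallest with $t+|(W_1\sm W_2)[c,x]|=|(W_3\sm W_2)[x,1]|$; set $y=z=x$
\STATE \quad give $(W_1\sm W_2)[c,x]$ to agent 1, $R_2$ to agent 2, and $(W_3\sm W_2)[x,1]$ to agent 3
\STATE \textbf{branch (c): else}
\STATE \quad give $R_3$ to agent 3; set $x=c$
\STATE \quad let $y\in[0,c]$ be largest with $a(y)\le t+|(W_3\sm W_1)[y,c]|$
\STATE \quad let $z\in[c,1]$ be smallest with $d(z)\le t+|(W_1\sm W_3)[c,z]|$
\STATE \quad give $(W_3\sm W_1)[y,c]$ to agent 3, $(W_1\sm W_3)[c,z]$ to agent 1, and the rest of $W_2$ to agent 2
\STATE give what remains of $[0,y]$ to agent 3, of $[y,z]$ to agent 2, and of $[z,1]$ to agent 1
\end{algorithmic}
\end{algorithm}

The mechanism is well defined.
Both sides of \eqref{eq:stop} are continuous, the left side vanishes at $0$, and the right side vanishes at $1$.
So $c$ exists and equality holds there.
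In particular, $|R_2|,|R_3|\ge t$ and $|R_2\cup R_3|\ge2t$.
Hence the split in branch~(a) exists, and we choose it by any fixed rule.
In branch~(b), $|R_3\sm R_2|\ge t$, so $x$ exists by continuity.
In branch~(c), $|R_3|=t$.

\begin{theorem}\label{thm:three}
For three agents, Mechanism~\ref{mech:three} allocates the entire cake and is envy-free, Pareto optimal and truthful.
\end{theorem}

We prove the theorem in the next two subsections.

\subsection{Mechanism~\ref{mech:three} is envy-free and Pareto optimal}

Let $u_i=v_i(A_i)$ and
\[
h=t+|(W_1\sm W_2)[c,x]|,\qquad h_1=|A_1[0,z]|,\qquad h_3=|A_3[y,1]|.
\]
Note that $y\le x\le z$, and that $h=t$ in branches (a) and~(c).

\begin{proposition}\label{prop:three}
The output has the following properties.
\begin{enumerate}
\item $A_1[0,z]\subseteq W_1$ and $A_1[z,1]=[z,1]\sm(W_2\cup W_3)$. Similarly, $A_3[y,1]\subseteq W_3$ and $A_3[0,y]=[0,y]\sm(W_1\cup W_2)$.
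\item $|A_1[0,x]|=|A_3[x,1]|=h$, $A_1[x,z]=(W_1\sm W_3)[x,z]$, and $A_3[y,x]=(W_3\sm W_1)[y,x]$.
\item $h_1\ge d(z)$, with equality if $z>x$. Similarly, $h_3\ge a(y)$, with equality if $y<x$.
\item In branches (a) and (b), $u_2=|A_2|=t$. In branch (c), $u_2\ge\max\{h_1,h_3\}\ge t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Points 1 and 2 can be read off the mechanism.
Agent~2 always receives $(W_2\sm W_1)[0,y]$ and $(W_2\sm W_3)[z,1]$, so $u_2\ge a(y)+d(z)$.
In branches (a) and (b) her bundle has length $t\le h$, which gives Points 3 and~4.
In branch (c), Point~3 follows from the choice of $y$ and $z$ and continuity.
If $y=z=c$, then $u_2=|R_2|\ge t=h_1=h_3$.
Otherwise $\max\{h_1,h_3\}=\max\{a(y),d(z)\}\le u_2$.
\end{proof}

\begin{lemma}
Mechanism~\ref{mech:three} is envy-free and Pareto optimal.
\end{lemma}
\begin{proof}
Before the last line, agents receive only cake that they desire.
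In the last line, they receive only cake that nobody else desires.
This gives Pareto optimality.

By Points 1 and 2, $v_1(A_3)\le h\le u_1$ and $v_3(A_1)\le h\le u_3$.
In branches (a) and (b), nobody envies agent~2 because $|A_2|=t\le h$.
In branch (c), $v_1(A_2)\le d(z)\le u_1$ and $v_3(A_2)\le a(y)\le u_3$.
Finally, $v_2(A_1)\le h_1$ and $v_2(A_3)\le h_3$, so agent~2 has no envy in branches (a) and (c).
In branch (b), all the desired cake that she misses lies in $W_1[0,c]$, which has length $t=u_2$.
\end{proof}

\subsection{Mechanism~\ref{mech:three} is truthful}

We treat the agents one at a time and use Proposition~\ref{prop:three} throughout.
Unprimed symbols refer to the \emph{truthful run}, and primed symbols to the \emph{deviating run}, in which the agent under consideration misreports.

\begin{lemma}
Agent 2 cannot gain by misreporting.
\end{lemma}
\begin{proof}
Let $X=A_2'\cap W_2$.
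Suppose the deviating run takes branch (a) or (b) and $|X|>u_2$.
Then $t'\ge|X|>t$, so $c'>c$ and $X\subseteq R_2$.
The piece $A_3'[x',1]\subseteq R_3$ is disjoint from $X$ and has length $h'>t$.
So all three terms in \eqref{eq:stop} exceed $t$ at $\xi=c$, a contradiction.

Now suppose the deviating run takes branch (c).
Then $c'$ is the smallest $\xi$ with $|W_1[0,\xi]|\ge|W_3[\xi,1]|$, a point that does not depend on agent~2.
Thus $c\le c'$, with equality if the truthful run also takes branch (c).
The piece $X\subseteq R_2$ is disjoint from $W_3[c',1]\subseteq R_3$, which has length $t'\ge t$.
Hence $|X|\le t$ if the truthful run takes branch (a) or (b).

It remains to compare two runs in branch (c).
Within $[0,c]$, the desired cake that agent~2 receives truthfully is
\[
(W_2\sm W_1)[0,y]\ \cup\ (W_2\sm(W_1\cup W_3))[y,c].
\]
If $y'\le y$, this contains $X[0,c]$.
If $y'>y$, it contains $X[y',c]$, and since $y<c$,
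\[
|X[0,y']|\le t+|(W_3\sm W_1)[y',c]|\le t+|(W_3\sm W_1)[y,c]|=a(y).
\]
So she gains nothing on $[0,c]$.
The argument on $[c,1]$ is symmetric.
\end{proof}

\begin{lemma}
Agent 3 cannot gain by misreporting.
\end{lemma}
\begin{proof}
Let $c^*$ be the smallest $\xi$ with $|W_1[0,\xi]|\ge|R_2(\xi)|$, or $1$ if there is none.
In every branch, $c=\min\{x,c^*\}$.
Hence $t$, $h$ and the piece $A_1[0,x]$ depend on agent~3's report only through $x$, and are nondecreasing in $x$.
Let $Q=W_3\sm(W_1\cup W_2)$, so that $u_3=h_3+|Q[0,y]|$.

\emph{Case 1: $y'\le y$.}
If $y'<x'$, then $h_3'=a(y')\le a(y)\le h_3$.
Otherwise $x'=y'\le x$ and $h_3'=h'\le h\le h_3$.
So $v_3(A_3')\le h_3'+|Q[0,y']|\le u_3$.

\emph{Case 2: $y'>y$ and $x'\le x$.} Then
\[
v_3(A_3')\le h'+|(W_3\sm W_1)[y',x']|+|Q[0,y']|\le h+|(W_3\sm W_1)[y,x]|+|Q[0,y]|=u_3.
\]

\emph{Case 3: $y'>y$ and $x'>x$.}
Then $A_1[0,x]\subseteq A_1'$.
If the truthful run takes branch (c), the desired cake that agent~3 misses lies in $A_1[0,x]\cup W_2[0,y]$, and she misses it in the deviating run too.
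Otherwise let $P=W_1[0,x]\cup W_2$.
Truthfully she obtains all of $W_3\sm P$ and a value of $|P|-h-t$ from $P$.
In the deviating run, agents 1 and 2 hold a length at least $h+t'\ge h+t$ of $P$, so she does no better.
\end{proof}

\begin{lemma}
Agent 1 cannot gain by misreporting.
\end{lemma}
\begin{proof}
Let $Q=W_1\sm(W_2\cup W_3)$. Then $Q\subseteq A_1$ and $u_1=h_1+|Q[z,1]|$.

\emph{Case 1: $z'\ge z$.}
A gain requires $h_1'>h_1$.
Since $d(z')\le d(z)\le h_1$, this forces $x'=z'\ge x$ and $h'=h_1'>h$.
So agent~3 receives more than $h$ from $W_3[x,1]$ in the deviating run, and the truthful run cannot take branch (c).
The deviating run cannot take branch (b), since that would give $h'\le|(W_3\sm W_2)[x,1]|\le|A_3[x,1]|=h$.
Therefore, in the deviating run, agents 2 and 3 hold a length at least $2h'>h+t$ of $P=W_2\cup W_3[x,1]$.
Truthfully, agent~1 obtains all of $W_1\sm P$ and a value of $|P|-h-t$ from $P$.
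So she does not gain.

\emph{Case 2: $z'<z$.}
Call $(A_1'\cap W_1)\sm A_1$ the \emph{new} cake.
It lies in $W_1[0,z]$, because $Q\subseteq A_1$.
If the truthful run takes branch (a), there is no new cake.

If it takes branch (c), the new cake lies in $W_3[c,x']$, so we may assume $x'>c$.
The deviation then yields at most $h'\le|W_3[x',1]|\le t$ within $[0,x']$, and nothing new beyond $x'$.
The truth already yields $t$ within $[0,c]$.

If it takes branch (b), the new cake lies in $W_2[c,1]$.
Let $w=z'$ if the deviating run takes branch (c), and $w=c'$ otherwise.
Then $A_1'\cap W_2\subseteq[0,w]$ and $|A_1'[0,w]|\le u_2'$.
We may assume $w>c$.
If $u_2'\le t$, the deviation yields at most $t$ within $[0,w]$ and nothing new beyond $w$.
If $u_2'>t$, it yields less than her truthful value $|W_2|-t$ from $W_2$, and nothing new outside $W_2$.
\end{proof}

\section{Approximate Proportionality for Any Number of Agents}
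\label{sec:many}

We now let $n$ be arbitrary. Define
\[
P_k=\bigcup_{i<k}W_i,\qquad O_k=\bigcup_{i>k}W_i,\qquad F_k=W_k\sm P_k,\qquad V_k=U\sm P_k .
\]
Thus $V_k$ is the disjoint union of $F_k$ and $V_{k+1}$.

Mechanism~\ref{mech:many} has $n$ rounds.
After round $k$, its state consists of a set $L_k$ of active agents, the allocated cake $D_k$, a pointer $z_k$ that moves leftwards, and a \emph{floor} $f_k$ that is promised to all active agents.
When a round $k$ is fixed, we write $L,D,z,f$ for the state at its start.
The ordinary agents of the round are those in $L\sm\{k\}$, with access to $R_i=W_i\sm D$.

If agent $k$ is active, she is the leader.
With her knife at $\xi$, she gives up the cake to its right that later agents desire.
Her access and the water level are then
\[
K(\xi)=W_k\sm(D\cup O_k[\xi,1]),\qquad p(\xi)=\max\{f,\sigma(\xi)/n\},\quad\text{where }\sigma(\xi)=|(V_k\cap O_k)[\xi,z]|.
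\]
The knife stops at the smallest $\xi\in[0,1]$ with
\begin{equation}\label{eq:knife}
\lambda(K(\xi),p(\xi))\ \ge\ f+|V_k[\xi,z]|.
\end{equation}
She will also receive the undesired cake in $[\xi,z]$.
Cake in this interval that only she desires counts on both sides of \eqref{eq:knife}, so reporting it costs her nothing.
For $n=2$, this is the mechanism of \citet{BHS20}.

\begin{algorithm}[t]
\caption{A truthful $\frac13$-proportional mechanism for $n$ agents}
\label{mech:many}
\begin{algorithmic}[1]
\STATE $L_0\leftarrow[n]$, $D_0\leftarrow\emptyset$, $z_0\leftarrow1$, $f_0\leftarrow0$
\STATE \textbf{for} $k=1,\dots,n$ \textbf{do}
\STATE \quad \textbf{if} $k\in L_{k-1}$ \textbf{then} let $x_k$ be the smallest solution of \eqref{eq:knife}; $K_k\leftarrow K(x_k)$, $p_k\leftarrow p(x_k)$
\STATE \quad \textbf{else} $x_k\leftarrow1$, $K_k\leftarrow\emptyset$, $p_k\leftarrow f_{k-1}$
\STATE \quad $z_k\leftarrow\min\{x_k,z_{k-1}\}$, $f_k\leftarrow f_{k-1}+|F_k[0,z_k]|/n$
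\STATE \quad compute a water-filling division at level $p_k$ in which the leader can access $K_k$
\STATE \quad let $T_k$ be the smallest set $T\subseteq L_{k-1}\sm\{k\}$ minimizing $|K_k\cup R_T|-f_k|T|$
\STATE \quad the leader (if any) and the agents in $T_k$ leave with their pieces
\STATE \quad $L_k\leftarrow L_{k-1}\sm(T_k\cup\{k\})$, $D_k\leftarrow D_{k-1}\cup K_k\cup R_{T_k}$
\STATE for each $k$, add $[z_k,z_{k-1}]\sm U$ to the bundle of agent $k$
\end{algorithmic}
\end{algorithm}

The smallest minimizer $T_k$ is unique because the objective is submodular.
We call its members the \emph{followers} of round $k$, and say that the agents in $L_k$ \emph{survive} the round.
The mechanism chooses among water-filling divisions by any fixed rule.
A \emph{run} is an execution with arbitrary such choices; the states do not depend on them.
We write $B_i\subseteq W_i$ for the piece with which agent $i$ leaves, and put
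\[
u_i=|B_i|,\qquad o_i=|V_i[z_i,z_{i-1}]|.
\]

\begin{theorem}\label{thm:many}
For every $n$, Mechanism~\ref{mech:many} allocates the entire cake and is $\frac13$-proportional, Pareto optimal and truthful.
\end{theorem}

The proof occupies the next three subsections.

\subsection{Mechanism~\ref{mech:many} allocates the entire cake}

Since $|V_i[0,z_{i-1}]|=o_i+|F_i[0,z_i]|+|V_{i+1}[0,z_i]|$, telescoping gives
\begin{equation}\label{eq:identity}
nf_m+\sum_{i\le m}o_i=|U|-|V_{m+1}[0,z_m]|.
\end{equation}

\begin{proposition}\label{prop:basic}
The following hold in each round $k$, where $\pi_i$ denotes the level of an ordinary agent $i$ in that round.
\begin{enumerate}
\item If $k\in L$, then $x_k$ exists and $u_k\ge f+o_k$, with equality if $x_k>0$.
\item $f\le p_k\le f_k$.
\item The agents who leave hold exactly $D_k\sm D$. Followers have $f\le\pi_i\le f_k$ and survivors have $\pi_i\ge f_k$. In particular, $L_k$ is supplied at $f_k$.
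\item $D_k$ contains $W_k[0,x_k]$, $W_k\sm O_k$, and $W_i$ for every follower $i$. Hence it contains $P_{k+1}[0,z_k]$.
\item An ordinary agent ends with $u_i=\pi_i$ if $\pi_i\le f_k$, and with $u_i\ge f_k$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove Points 1--4 by induction on $k$.
By Point~3 for the previous round (or because $f_0=0$), the active agents can be given disjoint desired pieces of length at least $f$ outside $D$.
So \eqref{eq:knife} holds at $\xi=1$ by Proposition~\ref{prop:wf}(2).
Both sides of \eqref{eq:knife} are continuous by Proposition~\ref{prop:wf}(1), which gives Point~1.
The same pieces show that no level is below $f$, since the agents with such levels would hold everything they can access.

For Point~2, let $\Lambda$ be the set of leaders of earlier rounds and $B_\Lambda$ the union of their pieces.
Then $B_\Lambda\subseteq P_k$ is disjoint from $V_k$, and Point~1 and \eqref{eq:identity} give
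\begin{equation}\label{eq:reserve}
|U\sm(V_k[0,z]\cup B_\Lambda)|\ \le\ nf-\sum_{i\in\Lambda}f_{i-1}.
\end{equation}
Suppose $k\in L$, and let $H=W_k\sm(D\cup O_k)$.
Only the leader can access $H$, so $H\subseteq B_k$, and $B_k[x_k,1]=H[x_k,1]$.
Since $P_k[0,z]\subseteq D\subseteq P_k\cup O_k$, we have $H[0,z]=(V_k\sm O_k)[0,z]$.
Point~1 can therefore be written as
\begin{equation}\label{eq:sigma}
u_k-|H[x_k,z]|\ \ge\ f+\sigma(x_k),\qquad\text{with equality if }x_k>0.
\end{equation}
If $x_k\ge z$, then $p_k=f$.
Otherwise $B_k[0,x_k]\subseteq F_k[0,z_k]$, and $|H[z,1]|\le nf$ by \eqref{eq:reserve}.
Hence $\sigma(x_k)\le|B_k[0,x_k]|+|H[z,1]|\le nf_k$, proving Point~2.

Let $Y_0$ be the leader's piece. For every $T$,
\[
|K_k\cup R_T|-f_k|T|\ \ge\ |Y_0|+\sum_{i\in T}(\pi_i-f_k)\ \ge\ |Y_0|-\sum_i\max\{0,f_k-\pi_i\}.
\]
By Point~2, both inequalities are tight for $T=\{i:\pi_i\le f_k\}$.
So both are tight for $T_k$, which gives Point~3.
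Point~4 follows from the definition of $D_k$.

For Point~5, Points 1 and 3 in later rounds show that every survivor ends with at least $f_k$.
The survivors of level exactly $f_k$ desire no unallocated cake besides their own pieces, so each of them ends with exactly $f_k$.
\end{proof}

\begin{lemma}
Mechanism~\ref{mech:many} allocates the entire cake and is Pareto optimal.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:basic}(4), $D_n=U$, and every part of $U$ goes to an agent who desires it.
It remains to show that $z_n=0$.
Suppose $z_n>0$.
Then $u_1=o_1$ and $u_i\le f_n+o_i$ for all $i$, so $|U|\le(n-1)f_n+\sum_io_i$.
By \eqref{eq:identity}, $|U|=nf_n+\sum_io_i$.
Thus $f_n=0$, and $U[0,z_n]$ is empty.
Some leader $k$ has $x_k=z_n$.
For her, \eqref{eq:knife} reads the same at $0$ as at $x_k$, contradicting the minimality of $x_k$.
\end{proof}

\subsection{Mechanism~\ref{mech:many} is $\frac13$-proportional}

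\begin{lemma}
Every agent $j$ has $|W_j|\le3nu_j$.
\end{lemma}
\begin{proof}
Let $j$ leave in round $k$, so that $u_j\ge f$.
Consider an earlier leader $i\in\Lambda$.
We have $W_j\cap B_i\subseteq B_i[0,x_i]$.
The latter piece lies in $F_i[0,z_i]$ if $x_i\le z_{i-1}$, and has length at most $u_i=f_{i-1}$ otherwise. Hence
\begin{equation}\label{eq:lost}
|W_j\cap B_\Lambda|\ \le\ nf+\sum_{i\in\Lambda}f_{i-1}.
\end{equation}

Suppose $j$ is a follower, so that $W_j\subseteq D_k$.
Each follower who holds part of $W_j$ has a piece of length at most $u_j$.
The leader $k$ holds part of $W_j$ only if $p_k\le u_j$ and $x_k>0$.
By \eqref{eq:sigma}, this part has length at most $f+\sigma(x_k)\le f+nu_j$.
Together with \eqref{eq:lost}, we get $|W_j|\le nf+nu_j+nu_j\le3nu_j$, where the last term collects at most $u_j$ for each agent.

Suppose $j=k$.
Adding \eqref{eq:reserve} and \eqref{eq:lost} gives $|W_j\sm V_k[0,z]|\le2nf$.
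Next, $|V_k[x_k,z]|\le u_j-f$.
The rest of $W_j$ lies in $V_k[0,x_k]$ and is held by $j$ and by followers whose pieces have length at most $p_k\le u_j$.
Thus $|W_j|\le2nf+(u_j-f)+nu_j\le3nu_j$.
\end{proof}

\subsection{Mechanism~\ref{mech:many} is truthful}

Fix an agent $j$ and the reports of the others.
Truthfulness rests on the following two lemmas.

\begin{lemma}\label{lem:leftover}
Suppose that $j$ reports $W_j$, leaves with $B_j$, and receives $J$ in the last line.
Then there is a run in which she reports $W_j\cup J$ and leaves with $B_j\cup J$.
\end{lemma}

\begin{lemma}\label{lem:compare}
Consider a run in which $j$ reports $W_j$ and leaves with $B_j$, and a run in which she reports $W_j'\subseteq W_j$ and leaves with $B_j'$. Then
\begin{enumerate}
\item[(i)] $|B_j'|\le|B_j|$, and
\item[(ii)] $B_j'=W_j'$ if $W_j'\subseteq B_j$.
\end{enumerate}
\end{lemma}

To see that these suffice, suppose that $j$ truly desires $W$ and that some report gives her the final bundle $A$.
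By Lemma~\ref{lem:leftover}, she leaves with $A$ in some run.
By Lemma~\ref{lem:compare}(ii), she leaves with $A\cap W$ when she reports $A\cap W$.
By Lemma~\ref{lem:compare}(i), reporting $W$ is then worth at least $|A\cap W|$.

Both proofs use the following observation about a leader $k$:
\begin{equation}\label{eq:frozen}
\lambda(K(\xi),p_k)<f+|V_k[\xi,z]|\qquad\text{for all }\xi<x_k.
\end{equation}
Otherwise, $f+|V_k[\xi,z]|\le\lambda(K(\xi),p_k)\le\lambda(K_k,p_k)=f+|V_k[x_k,z]|$.
Then $V_k[\xi,z]=V_k[x_k,z]$, so $p(\xi)=p_k$, and $\xi$ is a smaller solution of \eqref{eq:knife}.

\begin{proof}[Proof of Lemma~\ref{lem:leftover}]
Assume $J\ne\emptyset$.
Then $j$ is a leader, $J\subseteq[x_j,z_{j-1}]$, and nobody else desires any part of $J$.
We show by induction that adding $J$ to her report leaves the state after each round $k<j$ unchanged.

Under both reports, the set $L_k\ni j$ is supplied at $f_k$.
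If $k$ is a leader, then $K(\xi)$ is unchanged, and by Proposition~\ref{prop:wf}(3), so is $\lambda(K(\xi),p_k)$ for $\xi\le x_k$.
Since $x_k\ge z_{j-1}$, neither the water level nor the right side of \eqref{eq:knife} changes at $x_k$, so \eqref{eq:knife} still holds there.
At $\xi<x_k$, the water level is at least $p_k$ and the right side has not decreased, so \eqref{eq:knife} fails by \eqref{eq:frozen}.
Thus $x_k$, $z_k$ and $f_k$ are unchanged.
So is $T_k$, since by Proposition~\ref{prop:wf}(3) the smallest minimizer avoids $j$ under both reports.

In round $j$, the water level is unchanged and both sides of \eqref{eq:knife} grow by $|J|$ for all $\xi\le x_j$.
So $x_j$ is unchanged, and the old division with $J$ added to the leader's piece is a water-filling division.
\end{proof}

It remains to prove Lemma~\ref{lem:compare}.
Call its runs the \emph{first} and the \emph{second}, and use primes for the second.
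From now on, $k\le j$ is the earliest round in which $j$ leaves in at least one run. Let
\[
I=U\sm U',\qquad \Delta_m=f_m-f_m'.
\]
Thus $I$ is the concealed cake that only $j$ desires, and $V_m'=V_m\sm I$ for $m\le j$.
If $m<j$ and $x_i'\le x_i$ for all $i\le m$, then
\[
z_m'\le z_m\qquad\text{and}\qquad \Delta_m-\Delta_{m-1}=|F_m[z_m',z_m]|/n\ge0.
\]
We first show that concealing cake can only move the earlier knives to the left.

\begin{proposition}\label{prop:mono}
\begin{enumerate}
\item For $m<k$, we have $x_m'\le x_m$ and $L_m\subseteq L_m'$. Moreover, $D_m'\sm D_m\subseteq W_j\sm W_j'$, and no agent $i>m$ other than $j$ desires any part of $D_m'\sm D_m$.
\item If $k<j$ and $x_k'>x_k$, then $\pi_j'\le p_k'\le p_k$ in round $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $m\le k$, assume Point~1 for the earlier rounds, and consider round $m$.
Point~1 has three consequences, which we also use freely in later proofs.
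\begin{itemize}
\item The agents in $L'\sm L$ were followers in the first run, so they desire only cake in $D$.
\item Outside $D$, every ordinary agent in $L\sm\{j\}$ has the same access in both runs.
\item If $m\in L$ and $m<j$, then $H\subseteq H'$ and $K(\xi)\subseteq K'(\xi)$. In the second run, no ordinary agent can access any part of $K'(\xi)\sm(D\cup K(\xi))$. Also $p'(\xi)\le p(\xi)$.
\end{itemize}

Let $m<j$ and suppose $x_m'>x_m$.
Then $m\in L$ and $p_m'\le p_m$.
We claim that, in the second run, $j$ belongs to no set supplied at $p_m'$.
Otherwise, delete such a set; this does not change $\lambda'(K'(x_m),p_m')$.
Apply Proposition~\ref{prop:wf}(2) with $Z=B_m$ and the first-run pieces $Y_i$ of the remaining agents with $\pi_i\ge p_m$. This gives
\[
\lambda'(K'(x_m),p_m')\ge u_m\ge f+|V_m[x_m,z]|\ge f'+|V_m'[x_m,z']|,
\]
contradicting \eqref{eq:frozen}.
Both $L_m'$ and $\{i:\pi_i'>p_m'\}$ are supplied at $p_m'$.
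Hence $j$ leaves in round $m$ of the second run and $\pi_j'\le p_m'$.
This proves Point~2, and also $x_m'\le x_m$ for $m<k$.

Now let $m<k$, so that $j\notin T_m'$.
The agents in $T_m'\cap L_m$ have first-run pieces of length at least $f_m\ge f_m'$ outside $D_m$.
In the second run, they can access these pieces, while the leader and the agents in $T_m'\sm L_m$ cannot.
Removing them from $T_m'$ would not increase the objective, so $T_m'\cap L_m=\emptyset$.
Thus $L_m\subseteq L_m'$.
Finally, any cake outside $D_m$ that is allocated in round $m$ of the second run lies in $O_m\sm O_m'$, and so has the stated properties.
\end{proof}

Next we show that, below the floor, levels fall by no more than the floor does.
In a round $m\le k$ with $m<j$, call an ordinary agent $i$ of the first run \emph{short} if
\[
\pi_i'<\min\{\pi_i,f_m\}-\Delta_m.
\]

\begin{proposition}\label{prop:short}
Let $m\le k$, $m<j$ and $x_m'\le x_m$. Suppose that
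\begin{enumerate}
\item[(A)] $j$ is not short, or
\item[(B)] $j\in T_m$, $W_j'\subseteq B_j$ and $u_j'<|W_j'|$.
\end{enumerate}
Then nobody is short in round $m$. In particular, nobody is short in any round $m<k$.
\end{proposition}
\begin{proof}
\emph{Step 1: if $m\in L$ and $x_m'>0$, then $p_m'\ge p_m-\Delta_m$.}
Suppose not.
Since $p_m'\ge f'\ge f-\Delta_m$, we have $p_m=\sigma(x_m)/n>f$, and hence $x_m<z$.
Apply Proposition~\ref{prop:wf}(2) to the second run, with $Z=B_m[0,x_m']\cup H'$ and the pieces $Y_i$ of the agents $i\ne j$ with $\pi_i\ge p_m$.
If (B) holds or $\pi_j<p_m$, then $j$ can access none of these pieces.
Otherwise (A) gives $\pi_j'\ge p_m-\Delta_m>p_m'$, and we first delete the supplied set $\{i:\pi_i'>p_m'\}$, which contains $j$.
Either way, $u_m'\ge|Z|$.
Now \eqref{eq:sigma} yields
\[
\sigma'(x_m')\ge|B_m[0,x_m']|+|H[z,1]|-f,\qquad
\sigma(x_m)\le|B_m[0,x_m]|+|H[z,1]|-f.
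\]
So $\sigma(x_m)-\sigma'(x_m')\le|B_m[x_m',x_m]|\le|F_m[z_m',z_m]|\le n\Delta_m$, a contradiction.

\emph{Step 2.}
For each short agent $i\ne j$, let $Z_i=Y_i$.
If $j$ is short, then (B) holds and $\pi_j'<f_m'$, so $\pi_j'=u_j'<|W_j'|$; let $Z_j=W_j'$.
In all cases $Z_i\subseteq Y_i$, agent $i$ can access $Z_i$ in the second run, and $\pi_i'<|Z_i|$.

Suppose agent $\ell$ holds part of $Z_i$ in the second run's division.
Her level there is at most $\pi_i'$.
She can access this part in the first run too, so her level there is at least $\pi_i$.
If she were the leader, we would have $x_m'>0$, and Step~1 would be violated.
So she is ordinary, and hence short.
Thus the short agents together hold all the pieces $Z_i$, although each holds less than $|Z_i|$.
This is possible only if nobody is short.

For $m<k$, condition (A) holds because $\pi_j'\ge f_m'$.
\end{proof}

We can now use the floor as a potential.
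A lower floor takes up to $\Delta_m$ from each agent who has left.
By \eqref{eq:identity}, however, it also adds $n\Delta_m$ to the leaders' terms $o_i$.
Let $s_m=|V_{m+1}'[z_m',z_m]|$.

\begin{proposition}\label{prop:account}
Let $0\le m\le k$ and $m<j$.
If $m=k$, assume that $x_m'\le x_m$ and that nobody is short in round $m$.
Let $C=[n]\sm(L_m\cup\{j\})$.
For $i\in C$, let $w_i=f_m'$ if $i\in L_m'$, and $w_i=u_i'$ otherwise. Then
\[
\sum_{i\in C}(u_i-w_i)\ \le\ |I[z_m,1]|-s_m-(n+1-|C|)\Delta_m.
\]
\end{proposition}
\begin{proof}
The case $m=0$ is trivial.
Subtracting the two instances of \eqref{eq:identity} gives
\begin{equation}\label{eq:diff}
\sum_{i\le m}(o_i-o_i')=|I[z_m,1]|-s_m-n\Delta_m.
\end{equation}
Suppose first that $z_m>0$.
We claim that $u_i-w_i\le\Delta_m+(o_i-o_i')$ for $i\in C$, where the last term is omitted if $i>m$.
A leader of the first run is also a leader of the second, and the claim follows from Proposition~\ref{prop:basic}(1).
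For agent~1 it holds even without $\Delta_m$, since $f_0=f_0'=0$.
Now let $i$ be a follower in round $\rho\le m$ of the first run.
If she leaves in round $\rho$ of the second run, the claim holds because she is not short.
Otherwise $w_i-o_i'$ (or $w_i$, if $i>m$) is at least $f_\rho'\ge u_i-\Delta_\rho$.
Summing over $C$ and using \eqref{eq:diff} proves the bound.

If $z_m=0$, let $q$ be the first round with $x_q=0$.
Then $\Delta_m=\Delta_{q-1}$ and $s_m=0$, and \eqref{eq:diff} for $q-1$ gives $\sum_{i<q}(o_i-o_i')\le|I|-n\Delta_m$.
The argument above applies with the term $o_i-o_i'$ omitted for all $i\ge q$.
Indeed, a leader $i\ge q$ has either $x_i=0$, in which case $B_i=H\subseteq H'\subseteq B_i'$, or $u_i=f_{i-1}\le u_i'+\Delta_m$.
Agent~1 again needs no term $\Delta_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Consider round $k$.
Write $x,p$ for $x_k,p_k$, and let $\Delta=\Delta_{k-1}$, $s=s_{k-1}$ and $M=D'\sm D$.
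The pieces $I$ and $M$ are disjoint.
In this round's divisions, $j$ holds both of them in the first run, and nobody holds any part of them in the second.

Let $r\ge0$ be the length of cake in $D$ that the agents of $L$ hold in the second run's division.
Each agent in $L'\sm L$ holds at least $f'$ of $D\sm D'$, so $r\le|D|-|D'|+|M|-f'|L'\sm L|$.
Proposition~\ref{prop:account} with $m=k-1$ gives
\begin{equation}\label{eq:release}
0\le r\le|I[z,1]|+|M|-s-(|L|+1)\Delta.
\end{equation}

\emph{Part (i), $k=j$.}
If $x'>x$, then $u_j'=f'+|V_j'[x',z']|\le f+|V_j[x,z]|\le u_j$.
Suppose $x'\le x$.
Then $\sigma'(x')\ge\sigma(x)-s$, so $p'\ge p-\delta$, where $\delta=\Delta+s/n$.
Step~2 of Proposition~\ref{prop:short}, applied to the ordinary agents with $\pi_i'<\min\{\pi_i,p\}-\delta$, shows that there are none.
Let $T$ be the set of ordinary agents with $\pi_i\le p$.
Outside $D$, the agents in $T\cup\{j\}$ can access in the second run only cake that they hold in the first. By \eqref{eq:release},
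\[
u_j'+\sum_{i\in T}\pi_i'\ \le\ u_j+\sum_{i\in T}\pi_i-|I|-|M|+r\ \le\ u_j+\sum_{i\in T}(\pi_i-\delta).
\]
Hence $u_j'\le u_j$.

\emph{Part (ii), $k=j$.}
If $x'\ge x$, then $p'\le p$ and $W_j'\subseteq K'(x')$.
Proposition~\ref{prop:wf}(2), with $Z=W_j'$ and the pieces $Y_i$ of the agents with $\pi_i\ge p$, gives $u_j'\ge|W_j'|$.
If $x'<x$, then $u_j=f+|V_j[x,z]|$, and by \eqref{eq:release},
\[
u_j'\ge f'+|V_j'[x,z']|\ge u_j-\Delta-s-|I[x,z]|\ge u_j-|I|-|M|\ge|W_j'|.
\]

\emph{A bound for $k<j$.}
Suppose that $j\in T_k$, that $x'\le x$, and that nobody is short.
In the second run, the agents outside $L_k$ leave only with cake from $D_k\sm I$.
Indeed, a follower of the first run desires only cake in $D_k$, and a leader $i$ leaves with part of $W_i[0,x_i]\cup(W_i\sm O_i)\cup W_j\subseteq D_k$.
So their total in the second run is smaller than in the first by at least $|I|$.
Proposition~\ref{prop:account} with $m=k$, together with $w_i\le u_i'$ and $|C|\le n-1$, gives
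\begin{equation}\label{eq:drop}
u_j'\le u_j-2\Delta_k.
\end{equation}

\emph{Part (i), $k<j$.}
First let $x'\le x$.
If $j$ survives in the first run, she leaves in the second, and $u_j'\le f_k'\le f_k\le u_j$.
So let $j\in T_k$.
If she is short, then $u_j'=\pi_j'<u_j$.
If she is not, then nobody is, and \eqref{eq:drop} applies.

Now let $x'>x$, and suppose $u_j'>u_j$.
By Propositions~\ref{prop:mono}(2) and~\ref{prop:basic}(5), $u_j'=\pi_j'\le p$, and therefore $\pi_j=u_j<p$.
Let $S$ be the set of ordinary agents in $L$ with $\pi_i\le\pi_j$ and $\pi_i'\ge\pi_j'$; it contains $j$.
Take cake outside $D$ that is held by $i\in S$ in the second division and by $\ell$ in the first.
The first-run level of $\ell$ is at most $\pi_i<p$, so she is ordinary.
If $\ell\ne j$, she can access this cake in the second run, so $\pi_\ell'\ge\pi_i'$.
Thus $\ell\in S$.
By \eqref{eq:release},
\[
\sum_{i\in S}\pi_i'\le\sum_{i\in S}\pi_i-|I|-|M|+r\le\sum_{i\in S}\pi_i,
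\]
although $\pi_i'>\pi_i$ for every $i\in S$. This is a contradiction.

\emph{Part (ii), $k<j$.}
We first show that $x'\le x$; this is trivial if $k\notin L$.
Apply Proposition~\ref{prop:wf}(2) to $K'(x)$ and $p'(x)\le p$, with $Z=B_k$ and the \emph{final} pieces $B_i$ of the ordinary agents $i\ne j$ with $\pi_i\ge p$.
These have length at least $p$ by Proposition~\ref{prop:basic}(5).
Agent $j$ cannot access any of these pieces, since $W_j'\subseteq B_j$.
Neither can the agents with $\pi_i<p$, who are followers and together leave with everything they can access outside $D$.
Hence $x$ satisfies \eqref{eq:knife} in the second run.

Suppose $j$ survives in the first run.
Then she leaves in the second, with $u_j'=\pi_j'\le f_k$.
Let $S=\{i\in L_k:\pi_i'\le\pi_j'\}$.
Put $Z_j=W_j'$, and $Z_i=B_i$ for the other members of $S$.
These pieces lie outside $D_k$, so in the second division only agents of $L_k$ can access them.
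They are therefore held by $S$.
Since $|Z_i|\ge f_k\ge\pi_i'$ for $i\in S\sm\{j\}$, we get $u_j'\ge|W_j'|$.

Finally, suppose $j\in T_k$ and $u_j'<|W_j'|$.
By condition (B) of Proposition~\ref{prop:short}, nobody is short.
So $u_j'\ge\min\{\pi_j',f_k'\}\ge u_j-\Delta_k$.
Together with \eqref{eq:drop}, this gives $\Delta_k=0$ and $u_j'=u_j\ge|W_j'|$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:many}.

\section{Conclusion}

We have shown that, for piecewise-uniform valuations, truthful and fair division of an entire cake is possible beyond two agents.
Three agents can have envy-freeness, and any number of agents can have a third of the proportional share, in both cases with Pareto optimality.

The main remaining question is whether exact proportionality, or envy-freeness, is attainable for four or more agents.
It would also be interesting to know whether Mechanism~\ref{mech:three} has a counterpart for chores or for indivisible goods.

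\begin{thebibliography}{99}

\bibitem[Aziz and Ye(2014)]{AY14}
H.~Aziz and C.~Ye.
Cake cutting algorithms for piecewise constant and piecewise uniform valuations.
In \emph{WINE}, 2014.

\bibitem[Babaioff et~al.(2021)]{BEF21}
M.~Babaioff, T.~Ezra, and U.~Feige.
Fair and truthful mechanisms for dichotomous valuations.
In \emph{AAAI}, 2021.

\bibitem[Bei et~al.(2020)]{BHS20}
X.~Bei, G.~Huzhang, and W.~Suksompong.
Truthful fair division without free disposal.
\emph{Social Choice and Welfare}, 55(3):523--545, 2020.

\bibitem[Bogomolnaia and Moulin(2004)]{BM04}
A.~Bogomolnaia and H.~Moulin.
Random matching under dichotomous preferences.
\emph{Econometrica}, 72(1):257--279, 2004.

\bibitem[Brams and Taylor(1996)]{BT96}
S.~J. Brams and A.~D. Taylor.
\emph{Fair Division: From Cake-Cutting to Dispute Resolution}.
Cambridge University Press, 1996.

\bibitem[Bu et~al.(2023)]{BST23}
X.~Bu, J.~Song, and B.~Tao.
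On existence of truthful fair cake cutting mechanisms.
\emph{Artificial Intelligence}, 319, 2023.

\bibitem[Chen et~al.(2013)]{CLPP13}
Y.~Chen, J.~K. Lai, D.~C. Parkes, and A.~D. Procaccia.
Truth, justice, and cake cutting.
\emph{Games and Economic Behavior}, 77(1):284--297, 2013.

\bibitem[Francis(2022)]{Francis22}
D.~Francis.
Strategyproof and proportional chore division for piecewise uniform preferences.
arXiv:2204.00456, 2022.

\bibitem[Halpern et~al.(2020)]{HPPS20}
D.~Halpern, A.~D. Procaccia, A.~Psomas, and N.~Shah.
Fair division with binary valuations: One rule to rule them all.
In \emph{WINE}, 2020.

\bibitem[Li et~al.(2023)]{LLLT23}
Z.~Li, S.~Liu, X.~Lu, and B.~Tao.
Truthful fair mechanisms for allocating mixed divisible and indivisible goods.
In \emph{IJCAI}, 2023.

\bibitem[Maya and Nisan(2012)]{MN12}
A.~Maya and N.~Nisan.
Incentive compatible two player cake cutting.
In \emph{WINE}, 2012.

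\bibitem[Mossel and Tamuz(2010)]{MT10}
E.~Mossel and O.~Tamuz.
Truthful fair division.
In \emph{SAGT}, 2010.

\bibitem[Robertson and Webb(1998)]{RW98}
J.~Robertson and W.~Webb.
\emph{Cake-Cutting Algorithms: Be Fair If You Can}.
A~K Peters, 1998.

\end{thebibliography}
\end{document}
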